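\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Monopole Floer homology and the two sides of the curl spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a rational homology three-sphere which is not an $L$-space. For every Riemannian metric we bound the product of the first positive and the first negative eigenvalue of $\ast d$, in absolute value, in terms of the Ricci curvature, and also in terms of the scalar curvature alone. The first bound strengthens those of Lin and of Lin and Lipnowski for the first coexact eigenvalue, and its constant is within three percent of the best possible one. Both follow from a sharp inequality, whose extremal metrics we show to be modeled on $\widetilde{\mathrm{SL}}_2(\mathbb{R})$. We also prove that the threshold $2$ in the Lin--Lipnowski criterion for hyperbolic manifolds can be lowered by a universal amount.
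\end{abstract}

\maketitle

Floer homology constrains the spectrum $\lambda_1^*\leq\lambda_2^*\leq\cdots$ of the Hodge Laplacian on the coexact $1$-forms of a Riemannian three-manifold. Write $s$ for the scalar curvature, and $\tilde s$ for $s$ minus the largest eigenvalue of the Ricci tensor. Lin \cite{Lin17} proved that $\lambda_1^*\leq-\inf\tilde s$ on any rational homology sphere which is not an $L$-space. Lin and Lipnowski \cite{LL22} improved this to
\begin{equation}\label{LL}
\lambda_1^*\leq-\tfrac12\inf\tilde s,
\end{equation}
which is, to our knowledge, the best bound available (see \cite{Lin24a}, \cite{LL26} for its recent uses). On coexact $1$-forms the Laplacian is the square of the self-adjoint operator $\curl=\ast d$, which has eigenvalues of both signs, and $\lambda_1^*$ records only the one nearest to zero. We will show that Floer homology controls the two sides of the spectrum at once. Denote by $\mu_+$ the least positive eigenvalue of $\curl$, and by $-\mu_-$ the greatest negative one.

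\begin{thm}\label{main}
If the rational homology sphere $Y$ is not an $L$-space, then every Riemannian metric on $Y$ satisfies
\begin{equation}\label{top}
\mu_+\mu_-<-\tfrac12\inf_Y\tilde s\qquad\text{and}\qquad \mu_+\mu_-<-\tfrac23\inf_Y s.
\end{equation}
\end{thm}

Here $Y$ is called an $L$-space if the reduced monopole Floer group $\mathit{HM}(Y,\mathfrak{s})$ of \cite{KM07} is zero for all spin$^c$ structures $\mathfrak{s}$. Spherical space forms are $L$-spaces \cite{KM07}, while manifolds carrying a coorientable taut foliation are not \cite{KMOS07}. The theorem compares with the earlier bounds as follows.
\begin{itemize}
\item We have $\lambda_1^*=\min(\mu_+,\mu_-)^2$, so the first inequality improves (\ref{LL}) by the factor $\max(\mu_+,\mu_-)/\min(\mu_+,\mu_-)$. It also gives $\sqrt{\lambda_1^*\lambda_2^*}<-\frac12\inf\tilde s$.
\item By the second inequality, a lower bound on the scalar curvature is enough to bound $\lambda_1^*$ from above. As $s\geq\frac32\tilde s$, this inequality too implies the one in \cite{Lin17}.
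\item The constant $\frac12$ in (\ref{top}) cannot be replaced by $\frac{21}{43}=0.488\ldots$, as we will see on the Brieskorn sphere $\Sigma(2,3,7)$.
\end{itemize}
For hyperbolic metrics, where (\ref{LL}) reads $\lambda_1^*\leq2$, we go further and obtain $\lambda_1^*\leq\mu_+\mu_-\leq2-\varepsilon$ for a universal $\varepsilon>0$ (Theorem \ref{hyp}). Behind these results is an inequality which is exactly sharp, and whose equality case is rigid (Theorem \ref{sharp}).

\vspace{0.5cm}
The proof builds on the integral estimate of \cite{Lin17} and on the pointwise identity of \cite{LL22}. We add a real function $f$ to the Dirac operator. Small perturbations of this kind are used to achieve transversality in \cite[Section 37]{KM07} and \cite{Lin24a}, and a shifted Dirac operator is the basis of the study of Seifert spaces in \cite{MOY97}. The new point is that $f$ need not be small: the terms quadratic in $f$ cancel in the estimate, and the linear term can be used to center it on the spectral gap of $\curl$.

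Manifolds are connected and oriented. We identify real $1$-forms with vector fields, and write $\Delta=d^*d$ on functions. Since $b_1(Y)=0$, coclosed $1$-forms are coexact. Our conventions for spinors are those of \cite{KM07}, so that Clifford multiplication satisfies
\[
\rho(v)\rho(w)=-\langle v,w\rangle-\rho(v\times w),\qquad\rho(\ast v)=-\rho(v).
\]
Brackets denote real inner products. Given a spin$^c$ structure and $f\in C^\infty(Y;\mathbb{R})$, consider the equations
\begin{equation}\label{SW}
\tfrac12\rho(F_{B^t})=\tau(\Psi\Psi^*)_0,\qquad (D_B+f)\Psi=0.
\end{equation}
By a \emph{solution} we will always mean a smooth triple $(B,\Psi,\tau)$ with $\tau\geq0$ a constant and $\Psi\not\equiv0$. If $\tau>0$, then $(B,\sqrt\tau\,\Psi)$ is an irreducible solution of the perturbed Seiberg--Witten equations. If $\tau=0$, then $B$ is gauge equivalent to a fixed connection $B_0$ with $B_0^t$ flat. To a spinor $\Psi$ we associate the real $1$-form $\xi=\xi(\Psi)$ and the smooth function $u$ given by
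\[
\rho(\xi)=i(\Psi\Psi^*)_0,\qquad u=|\xi|=\tfrac12|\Psi|^2.
\]
Finally, we introduce the quadratic form
\[
Q_f(\xi)=\int_Y|\nabla\xi|^2+|d\xi|^2-4f\langle\curl\xi,\xi\rangle+s|\xi|^2.
\]
For coclosed $\xi$, the Bochner formula $\nabla^*\nabla\xi=\curl^2\xi-\Ric(\xi)$ turns it into
\begin{equation}\label{boch}
Q_f(\xi)=\int_Y2|d\xi|^2-4f\langle\curl\xi,\xi\rangle+s|\xi|^2-\Ric(\xi,\xi).
\end{equation}

\begin{prop}\label{identity}
If $(D_B+f)\Psi=0$, then $\xi$ is coclosed and
\begin{equation}\label{pointwise}
|\Psi|^2|\nabla_B\Psi|^2=|\nabla\xi|^2+|\curl\xi-2f\xi|^2.
\end{equation}
For a solution $(B,\Psi,\tau)$ of \emph{(\ref{SW})} we have
\begin{equation}\label{key}
Q_f(\xi)+\int_Y\left(2|du|^2+4\tau u^3\right)=0.
\end{equation}
\end{prop}
The case $f=0$ of (\ref{pointwise}) is the identity of \cite{LL22} mentioned above.
\begin{proof}
At a zero of $\Psi$ both $\xi$ and $\nabla\xi$ vanish, so the first two claims hold there. At any other point, choose an oriented orthonormal basis $e_1,e_2,e_3$. The spinors $\Psi$ and $\rho(e_k)\Psi$ form a real orthogonal basis of the fiber, and have the same length. We can thus write
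\[
\nabla_{B,e_k}\Psi=(p_k+\rho(w_k))\Psi
\]
for real numbers $p_k$ and vectors $w_k$. Set $p=\sum p_ke_k$. The Dirac equation becomes
\[
\sum\langle e_k,w_k\rangle=f,\qquad p=\sum e_k\times w_k,
\]
and differentiating $\Psi\Psi^*$ gives $\nabla_{e_k}\xi=2p_k\xi-2w_k\times\xi$. Hence $\mathrm{div}\,\xi=2\langle p-\sum e_k\times w_k,\xi\rangle=0$. Expanding the triple products, we also find
\[
\curl\xi=2\sum(e_k\times w_k)\times\xi-2\sum e_k\times(w_k\times\xi)=2f\xi-2\sum\langle w_k,\xi\rangle e_k.
\]
The right hand side of (\ref{pointwise}) therefore equals
\[
4\sum\left(p_k^2|\xi|^2+|w_k\times\xi|^2+\langle w_k,\xi\rangle^2\right)=|\Psi|^4\sum\left(p_k^2+|w_k|^2\right)=|\Psi|^2|\nabla_B\Psi|^2.
\]

For a solution, $D_B^2\Psi=f^2\Psi-\rho(df)\Psi$, and $\rho(df)\Psi$ is orthogonal to $\Psi$. The Weitzenb\"ock formula $D_B^2=\nabla_B^*\nabla_B+\frac12\rho(F_{B^t})+\frac s4$ then yields
\begin{equation}\label{lap}
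\Delta|\Psi|^2=\left(2f^2-\tfrac12s\right)|\Psi|^2-\tau|\Psi|^4-2|\nabla_B\Psi|^2.
\end{equation}
Multiply by $u$ and substitute (\ref{pointwise}). The terms $4f^2u^2$ cancel, leaving
\[
2u\Delta u+4\tau u^3+|\nabla\xi|^2+|d\xi|^2-4f\langle\curl\xi,\xi\rangle+s|\xi|^2=0.
\]
Integrating, we get (\ref{key}).
\end{proof}

\begin{prop}\label{exist}
If $\mathit{HM}(Y,\mathfrak{s})\neq0$, then \emph{(\ref{SW})} has a solution in $\mathfrak{s}$ for every metric and every $f$.
\end{prop}
\begin{proof}
This is the argument used for positive scalar curvature in \cite[Section 36.1]{KM07}. Adding $\frac12\int f|\Psi|^2$ to the Chern--Simons--Dirac functional produces the equations (\ref{SW}) with $\tau=1$. The perturbation $\mathfrak{q}=(0,f\Psi)$ is tame in the sense of \cite[Section 10.5]{KM07}; see \cite[Section 1]{Lin24a}. No smallness is required here, as tame perturbations form a vector space. Fix a large Banach space of tame perturbations containing $\mathfrak{q}$ \cite[Section 11.6]{KM07}. We use three facts from \cite{KM07}: admissible perturbations are dense in this space; each of them computes the Floer groups; and if $\mathfrak{q}_n\to\mathfrak{q}$, then any sequence of critical points for $\mathfrak{q}_n$ subconverges, up to gauge, to a critical point for $\mathfrak{q}$.

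Suppose that (\ref{SW}) has no solution. Then $(B_0,0)$ is the only critical point for $\mathfrak{q}$ up to gauge, and $D_{B_0}+f$ is invertible. As $b_1(Y)=0$, the linearized equations on the Coulomb slice through $(B_0,0)$ are invertible. By compactness and the implicit function theorem, every perturbation close enough to $\mathfrak{q}$ has at most one critical point in this slice. That point is fixed by the constant gauge transformations, so it is reducible. If we take the perturbation admissible, all generators of the Floer complexes lie over a single reducible. Their gradings in the complex $\bar C$ differ by even integers, hence $\bar\partial=0$. In the absence of irreducible generators the chain map $j$ is, up to sign, the component $\bar\partial^s_u$ of $\bar\partial$. So $\mathit{HM}(Y,\mathfrak{s})$, the image of $j_*$, is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
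Every eigenvalue $\mu$ of $\curl$ on coexact forms has $(\mu-\mu_+)(\mu+\mu_-)\geq0$. Expanding a coexact form $\xi$ in eigenforms, we obtain
\begin{equation}\label{gap}
\int_Y|d\xi|^2-(\mu_+-\mu_-)\langle\curl\xi,\xi\rangle\geq\mu_+\mu_-\int_Y|\xi|^2.
\end{equation}
We combine this first with (\ref{boch}), and then with the definition of $Q_f$ and the pointwise inequality $|\nabla\xi|^2\geq\frac12|d\xi|^2$. The outcome is
\begin{align}
Q_f(\xi)&\geq\int_Y\left(2\mu_+\mu_-+\tilde s\right)|\xi|^2&&\text{for }f=\tfrac12(\mu_+-\mu_-),\label{first}\\
Q_f(\xi)&\geq\int_Y\left(\tfrac32\mu_+\mu_-+s\right)|\xi|^2&&\text{for }f=\tfrac38(\mu_+-\mu_-).\label{second}
\end{align}
On the other hand, Propositions \ref{identity} and \ref{exist} provide for each $f$ a coexact $\xi\neq0$ with $Q_f(\xi)\leq0$. This proves (\ref{top}) with weak inequalities. Equality is ruled out at the end of the paper, with the other extremal cases.
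\end{proof}

\begin{remark}
Keeping the term $2|du|^2$ in (\ref{key}), we see that the weak inequalities still hold when $\inf\tilde s$ and $\inf s$ are replaced by the lowest eigenvalues of the operators $2\Delta+\tilde s$ and $2\Delta+s$.
\end{remark}

\vspace{0.5cm}
To test these bounds, let $Y$ be the unit tangent bundle of the hyperbolic orbifold $\mathcal{O}=S^2(2,3,7)$. This is the homology sphere $\Sigma(2,3,7)$ \cite{Mil75}. It is not an $L$-space, because the weak stable foliation of the geodesic flow is taut and coorientable. For $a>0$, let $g_a$ be the metric for which the two tautological $1$-forms $e_1,e_2$, together with $a$ times the connection form $e_3$, are an oriented orthonormal frame; from now on $e_3$ stands for this rescaled form. The structure equations say that
\[
\curl e_1=-a^{-1}e_1,\qquad\curl e_2=-a^{-1}e_2,\qquad\curl e_3=ae_3.
\]
In this frame $s-\Ric=\mathrm{diag}(-1,-1,-2-a^2)$, see \cite{Mil76}. In particular $\tilde s=-2-a^2$.

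\begin{prop}\label{example}
For $\frac1{21}\leq a^2\leq1$, the metric $g_a$ has $\mu_+=a$ and $\mu_-=a^{-1}$. For $a=1$ and $f=-\frac14$, the form $Q_f$ is non-negative on coexact $1$-forms and vanishes on each $e_i$.
\end{prop}
Taking $a^2=\frac1{21}$ we get $\mu_+\mu_-=1=-\frac{21}{43}\tilde s$, as promised, although $\lambda_1^*$ is only $\frac1{21}$.
\begin{proof}
We first show that the first non-zero eigenvalue $\lambda_1(\mathcal{O})$ on functions exceeds $22$. The orbifold is the double of a right triangle $T$, so its eigenvalues are the Dirichlet and Neumann eigenvalues of $T$. The hypotenuse $c$ satisfies $\cosh c=\cot\frac\pi3\cot\frac\pi7<1.2$. If $l_1,l_2$ are the legs and $m$ is the median to the hypotenuse, then
\[
2\cosh m\cosh\tfrac c2=\cosh l_1+\cosh l_2\leq1+\cosh l_1\cosh l_2=2\cosh^2\tfrac c2.
\]
So in the Klein model centered at the midpoint of the hypotenuse, $T$ is a Euclidean triangle inside the disk of radius $R=\tanh\frac c2$. Its Euclidean Dirichlet eigenvalues are at least $\pi^2/(2R)^2$, because it lies in a strip of width $2R$. The same bound holds for its non-zero Neumann eigenvalues, because it is convex with diameter at most $2R$ \cite{PW60}. On this disk the hyperbolic Dirichlet energy is at least $(1-R^2)^{1/2}$ times the Euclidean one, and the hyperbolic area form is at most $(1-R^2)^{-3/2}$ times the Euclidean one. Thus
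\[
\lambda_1(\mathcal{O})\geq\frac{\pi^2(1-R^2)^2}{4R^2}=\frac{\pi^2}{\sinh^2c}>\frac{\pi^2}{0.44}>22.
\]

Write $\partial_k$ for the derivative along $e_k$. The Killing field $ae_3$ generates the circle action on $Y$, with period $2\pi$, and $[e_1,e_2]=-ae_3$. On functions $h$ of weight $k$, meaning $a\partial_3h=ikh$, we have $\Delta=\Delta_H+k^2a^{-2}$, where $\Delta_H=-\partial_1^2-\partial_2^2$. Moreover
\begin{equation}\label{weight}
\|(\partial_1\pm i\partial_2)h\|^2_{L^2}=\langle\Delta_Hh,h\rangle_{L^2}\mp k\|h\|_{L^2}^2,
\end{equation}
so that $\Delta_H\geq|k|$. For $k=0$, $\Delta_H$ is the Laplacian of $\mathcal{O}$. For $k=\pm1$ it is the connection Laplacian on $1$-forms of $\mathcal{O}$, which is at least $\lambda_1(\mathcal{O})+1$ by the Bochner formula and the vanishing of $H^1(\mathcal{O};\mathbb{R})$. We conclude that
\begin{equation}\label{lambdaY}
\lambda_1(Y)\geq\min(22,\,2+4a^{-2})\geq1+a^{-2}.
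\end{equation}

Now let $\alpha=\sum\alpha_ie_i$ be a non-zero form with $\curl\alpha=\mu\alpha$ and $\mu\neq0$, and assume it is $L^2$-orthogonal to $e_1,e_2,e_3$. By Cartan's formula,
\begin{equation}\label{cartan}
\mathcal{L}_{e_3}\alpha=d\alpha_3+\mu\,\alpha\times e_3.
\end{equation}
The left hand side is coclosed, so taking the divergence gives $\Delta\alpha_3=\mu(\mu-a)\alpha_3$ (a familiar identity in Sasakian geometry, cf.\ \cite{PS21}). If $\alpha_3\not\equiv0$, then $\mu(\mu-a)\geq\lambda_1(Y)$, since $\alpha_3$ has mean zero. By (\ref{lambdaY}), either $\mu\leq-a^{-1}$ or $\mu\geq a+a^{-1}$. For $a=1$ we have $\lambda_1(Y)\geq6$, so that $\mu\leq-2$ or $\mu\geq3$.

If instead $\alpha_3\equiv0$, then (\ref{cartan}) says that $z=\alpha_1+i\alpha_2$ has weight $-(a\mu+1)$, so $a\mu$ is a non-zero integer. The vanishing of $\mathrm{div}\,\alpha$ and of $\langle\curl\alpha,e_3\rangle$ gives $(\partial_1-i\partial_2)z=0$. If $a\mu=-1$, then $z$ would be constant by (\ref{weight}), against the orthogonality assumption. Hence $\mu\geq a^{-1}$ or $\mu\leq-2a^{-1}$. This proves the first statement.

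For $a=1$ and $f=-\frac14$, formula (\ref{boch}) shows that $Q_f$ vanishes on the constant combinations of the $e_i$. These are preserved by $\curl$ and $\Ric$, so they are $Q_f$-orthogonal to their $L^2$-complement. On the complement $Q_f$ is bounded below by $2\curl^2+\curl-3=(2\curl+3)(\curl-1)$. This is non-negative, because there $\curl$ has no eigenvalue in $(-2,1)$.
\end{proof}

\vspace{0.5cm}
We turn to hyperbolic metrics, for which $\tilde s=-4$. The main applications of (\ref{LL}) come from \cite[Theorem 3]{LL22}: if $\lambda_1^*>2$, the Seiberg--Witten equations have no irreducible solutions. This threshold is not optimal.

\begin{thm}\label{hyp}
There is $\varepsilon>0$ such that the following holds for all hyperbolic rational homology spheres $Y$. If $\mu_+\mu_->2-\varepsilon$, then $Y$ is an $L$-space. If $\lambda_1^*>2-\varepsilon$, then in each spin$^c$ structure the Seiberg--Witten equations, and their sufficiently small perturbations, have no irreducible solutions.
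\end{thm}

The proof rests on a local computation, which will also serve for the extremal cases. It uses the relation between eigenspinors, divergence-free frames and the Fueter operator, for which see \cite{Sal12} and \cite{Lin24b}. Let
\[
L_f\xi=\nabla^*\nabla\xi+\curl^2\xi-4f\curl\xi-2\,df\times\xi+s\xi
\]
be the symmetric operator associated with $Q_f$. Let $\sigma_1=\mathrm{diag}(i,-i),\sigma_2,\sigma_3$ be the Pauli matrices of \cite{KM07}.

\begin{prop}\label{frame}
Suppose that on an open set the spinor bundle has a unitary frame $\psi_1,\psi_2$ with $(D_B+f)\psi_j=0$. Let $e_1,e_2,e_3$ be the oriented orthonormal frame with $\rho(e_k)=\sigma_k$ in this trivialization, and let $\partial_k$ be the derivative along $e_k$. Define the matrices $A$ and $N$ by
\[
\curl e_i=\sum_jA_{ij}e_j,\qquad\sum_jdA_{ij}\times e_j=\sum_jN_{ij}e_j.
\]
Then $D_B+f=\sum\sigma_k\partial_k$, the $e_i$ are coclosed, $A$ is symmetric, and
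\begin{gather}
\tr A=4f,\qquad|A|^2=8f^2-s,\qquad\sum_j\partial_jA_{ij}=0,\label{Aeq}\\
L_fe_i=\sum_jN_{ij}e_j,\qquad\tr N=0,\qquad\sum_{i,j}\epsilon_{mij}N_{ij}=4\partial_mf.\label{Neq}
\end{gather}
\end{prop}
\begin{proof}
Write $\nabla_{e_k}e_i=\omega_k\times e_i$, with $\omega_k=\sum_lW_{kl}e_l$. In the trivialization, $\nabla_{B,e_k}=\partial_k+ib_k-\frac12\rho(\omega_k)$ for a real $1$-form $b$. Therefore
\[
D_B+f=\sum\sigma_k\partial_k+i\rho(b)+\tfrac12\rho\Big(\sum e_k\times\omega_k\Big)+\tfrac12\tr W+f.
\]
The zeroth order term vanishes by hypothesis. So $b=0$, $W$ is symmetric and $\tr W=-2f$. It follows that $\mathrm{div}\,e_i=0$ and $\curl e_i=\omega_i-(\tr W)e_i$. Thus $A=W+2f$, which is symmetric with trace $4f$. As $B^t$ is flat, (\ref{lap}) applies to $\psi_1$ with $\tau=0$, and gives $s=4f^2-|W|^2=8f^2-|A|^2$. The last equation in (\ref{Aeq}) is $\mathrm{div}\curl e_i=0$.

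Next, we have $\sum\nabla_{e_k}e_k=0$ and $\sum\nabla_{e_k}\omega_k=\sum(\partial_kW_{kl})e_l=-2\,df$. Letting matrices act on the frame as $A$ does above, we obtain
\begin{equation}\label{squares}
\nabla^*\nabla e_i=2\,df\times e_i+(|W|^2-W^2)e_i,\qquad\curl^2e_i=(N+A^2)e_i.
\end{equation}
Since $W^2=A^2-4fA+4f^2$ and $|W|^2=4f^2-s$, these add up to $L_fe_i=Ne_i$. Finally, $N_{ij}=\sum\epsilon_{jkl}\partial_kA_{il}$. Its trace vanishes by the symmetry of $A$, and $\sum\epsilon_{mij}N_{ij}=\partial_m\tr A-\sum_k\partial_kA_{km}=4\partial_mf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
We claim that for some $\varepsilon>0$ the following is true: if $0<\nu_\pm\leq\mu_\pm$ and $\nu_+\nu_->2-\varepsilon$, then (\ref{SW}) has no solution for $f=\frac12(\nu_+-\nu_-)$. The theorem follows from Proposition \ref{exist} and its proof, by taking $\nu_\pm=\mu_\pm$ and then $\nu_\pm=\sqrt{\lambda_1^*}$.

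Note first that $\mu_\pm$ are bounded above by a universal constant. Indeed, by the Margulis lemma every closed hyperbolic three-manifold contains an embedded ball of a fixed radius. Choose once and for all a $1$-form $\alpha$ compactly supported in such a ball with $\int\alpha\wedge d\alpha>0$, for instance a cut-off contact form. Expanding in eigenforms gives $\mu_+\leq\|d\alpha\|^2_{L^2}/\int\alpha\wedge d\alpha$. The mirror image of $\alpha$ bounds $\mu_-$.

Suppose the claim fails. We get a sequence of manifolds, of pairs $\nu_\pm$ with $\liminf\nu_+\nu_-\geq2$, and of solutions; we omit the index. The operator $P=(\curl-\nu_+)(\curl+\nu_-)$ is non-negative on coexact forms, and by (\ref{boch}) and (\ref{key})
\[
\int_Y|du|^2+2\tau u^3+\langle P\xi,\xi\rangle=\delta\int_Yu^2,\qquad\delta=2-\nu_+\nu_-.
\]
Thus $\delta\geq0$ and $\delta\to0$. Along a subsequence, $\nu_\pm$ converge to positive numbers with product $2$. Put $\zeta=(1+\curl^2)^{-1}P\xi$. Expanding in eigenforms, we see that $\|\zeta\|_{L^2}^2\leq C\langle P\xi,\xi\rangle_{L^2}$, where from now on $C$ denotes constants independent of the index. So $G=|du|^2+\tau u^3+|\zeta|^2$ satisfies $\int_YG\leq C\delta\int_Yu^2$.

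Lift everything to $\mathbb{H}^3$, and for $x\in Y$ let $\mathbb{B}(x)$ be the unit ball about a lift of $x$. For every continuous function $h$ on $Y$, Fubini's theorem gives $\int_Y(\int_{\mathbb{B}(x)}h)\,dx=\mathrm{vol}(\mathbb{B})\int_Yh$. Hence there is a ball $\mathbb{B}=\mathbb{B}(x)$ with $\int_\mathbb{B}u^2>0$ and $\int_\mathbb{B}G\leq C\delta\int_\mathbb{B}u^2$. Identify these balls by orientation-preserving isometries, and rescale $\Psi$ and $\tau$ so that $\int_\mathbb{B}u^2=1$. Then $\int_\mathbb{B}G\to0$. Consequently $\zeta\to0$ in $L^2(\mathbb{B})$, $\tau\to0$ by H\"older's inequality, and $u$ tends to a positive constant in $L^2_1(\mathbb{B})\subset L^6(\mathbb{B})$. In particular $F_{B^t}\to0$ in $L^6(\mathbb{B})$.

In the Coulomb--Neumann gauge on $\mathbb{B}$, the connections $B$ converge to the spin connection in $L^6_1\subset C^0$. The spinors are bounded in $L^{12}$, hence locally in $L^{12}_1$ by the Dirac equation, and so a subsequence converges locally uniformly. Since $P\xi=(1+\curl^2)\zeta$ tends to zero as a distribution, the limit is a smooth spinor $\psi_1$ on $\mathbb{B}$ of constant non-zero length with
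\[
(D+f)\psi_1=0,\qquad P\,\xi(\psi_1)=0.
\]
Here $D$ is the spin Dirac operator, and $f,P,\nu_\pm$ now denote the limits, so that $\nu_+\nu_-=2$.

We show that there is no such spinor. Normalize $|\psi_1|=1$. The quaternionic structure commutes with $D+f$, so it completes $\psi_1$ to a frame as in Proposition \ref{frame}, with $e_1=2\xi(\psi_1)$. On coclosed forms in $\mathbb{H}^3$ we have $L_f=2P$. By (\ref{Neq}) and (\ref{squares}) this means $N=2N+2(A-\nu_+)(A+\nu_-)$, so that
\[
N=-2(A-\nu_+)(A+\nu_-),\qquad\text{and also}\qquad Ne_1=0.
\]
The matrix $N$ is nowhere zero. Otherwise, at some point, $\tr A=2\nu_+-2\nu_-$ would equal $k\nu_+-(3-k)\nu_-$ for some $k\in\{0,1,2,3\}$, which is impossible for $\nu_\pm>0$. Being symmetric and traceless, $N$ then has kernel exactly $\mathbb{R}e_1$. As $A$ commutes with $N$, we get $Ae_1=\mu e_1$, where $\mu\in\{\nu_+,-\nu_-\}$ is constant by continuity.

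Let $\left(\begin{smallmatrix}m+x&y\\y&m-x\end{smallmatrix}\right)$ be the remaining block of $A$, and set $z=x+iy$. By (\ref{Aeq}), $m$ and $|z|$ are constant, and $(\partial_2-i\partial_3)z=0$. If $z\neq0$, its argument $\theta$ therefore satisfies $\partial_2\theta=\partial_3\theta=0$. Since $\langle[e_2,e_3],e_1\rangle=-\mu\neq0$, we get $\partial_1\theta=0$ as well. (This step is close to the proof that contact metric three-manifolds cannot have constant negative curvature, cf.\ \cite{BS90}.) In every case $A$ is constant, and then $N=0$ by its definition. This is a contradiction.
\end{proof}

\vspace{0.5cm}
It remains to study the extremal cases, for which the natural statement involves $Q_f$ itself. For Solv manifolds, the borderline case of (\ref{LL}) was analyzed in \cite{Lin18}.

\begin{thm}\label{sharp}
If the rational homology sphere $Y$ is not an $L$-space, then for every metric and every smooth real function $f$
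\begin{equation}\label{Qineq}
\inf\left\{Q_f(\xi):\ \xi\text{ coexact},\ \|\xi\|_{L^2}=1\right\}\leq0.
\end{equation}
If equality holds, then $Y=\Gamma\backslash\widetilde{\mathrm{SL}}_2(\mathbb{R})$ with a left-invariant metric, and $f$ is constant. More precisely, there is a left-invariant orthonormal frame with $\curl e_i=a_ie_i$ and $Q_f(e_i)=0$, the $a_i$ are non-zero and not all of the same sign, and $4f=a_1+a_2+a_3$. Equality is attained on $\Sigma(2,3,7)$.
\end{thm}
\begin{proof}
The inequality follows from Propositions \ref{identity} and \ref{exist}, and the last statement is Proposition \ref{example}. Assume that equality holds, and work in a spin$^c$ structure with $\mathit{HM}(Y,\mathfrak{s})\neq0$. By (\ref{key}), every solution of (\ref{SW}) has $\tau=0$, $|\Psi|$ constant and $Q_f(\xi)=0$. So $K=\ker(D_{B_0}+f)$ is non-zero by Proposition \ref{exist}, and all its elements have constant length. Evaluation at a point is then injective on $K$, whence $\dim_{\mathbb{C}}K\leq2$.

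We exclude the case $K=\mathbb{C}\psi$ by a bifurcation argument in the manner of \cite{CR71}. Write $B=B_0+ib$ with $b$ coclosed, and $\Psi=\psi+\phi$ with $\phi$ orthogonal to $K$ in $L^2$. Let $\Pi$ be the projection onto coexact forms. Consider, in Sobolev spaces of high order, the system
\[
\curl b=\tau\,\Pi\,\xi(\Psi),\qquad(D_B+f+r)\Psi=0
\]
in the unknowns $b$, $\phi$ and $r\in\mathbb{C}$, with parameter $\tau$. At the origin its linearization is
\[
(b,\phi,r)\mapsto\left(\curl b,\ (D_{B_0}+f)\phi+r\psi+i\rho(b)\psi\right),
\]
which is an isomorphism. So for $|\tau|<\tau_0$ the system has a unique small solution, which depends continuously on $\tau$ and has $r(0)=0$. The number $r(\tau)$ is real by self-adjointness. Then $\xi(\Psi)$ is coclosed by Proposition \ref{identity}, so $\Pi$ can be dropped, and for $\tau\geq0$ we have a solution of (\ref{SW}) with $f+r(\tau)$ in place of $f$. As $f$ itself admits no solution with $\tau>0$, the function $r(\tau)$ has no zero in $(0,\tau_0)$, and thus has a constant sign there.

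Take real numbers $r_n\to0$ of the opposite sign. Proposition \ref{exist} gives solutions $(B_n,\Psi_n,\tau_n)$ for $f+r_n$, which we put in Coulomb gauge and normalize by $\|\Psi_n\|_{L^2}=1$. The maximum principle applied to (\ref{lap}) bounds $\tau_n|\Psi_n|^2$ uniformly, hence also $\tau_n$ and $F_{B_n^t}$. By elliptic regularity a subsequence converges smoothly to a solution for $f$. So $\tau_n\to0$, $B_n\to B_0$, and $\Psi_n$ tends to a non-zero multiple of $\psi$. After rescaling $\Psi_n$ and $\tau_n$, these solutions lie on the curve found above for $n$ large. This contradicts the choice of the sign of $r_n$.

Hence $\dim_\mathbb{C}K=2$, and by polarization $K$ has a basis which is a unitary frame at every point. We apply Proposition \ref{frame} on all of $Y$. In this trivialization the kernel $K$ of $\sum\sigma_k\partial_k$ consists of the constants. Looking at the columns of the matrix $q_0+\sum q_l\sigma_l$, we deduce that real functions $q_0,\dots,q_3$ satisfying
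\begin{equation}\label{fueter}
\sum_{k=1}^3\partial_kq_k=0,\qquad\sum_{k,l}\epsilon_{mkl}\partial_kq_l=\partial_mq_0\quad(m=1,2,3)
\end{equation}
must be constant. Each $e_i$ equals $2\xi(\psi)$ for some $\psi\in K$, so it minimizes $Q_f$ among coexact forms. Therefore $L_fe_i$ is exact, say $L_fe_i=dq_i$. By (\ref{Neq}) we have $N_{ij}=\partial_jq_i$, and $(-4f,q_1,q_2,q_3)$ solves (\ref{fueter}). So $f$ is constant, $N=0$ and $L_fe_i=0$. Together with (\ref{Aeq}), this says that $(0,A_{i1},A_{i2},A_{i3})$ solves (\ref{fueter}) for each $i$. Thus $A$ is constant.

After a constant rotation of the frame, $A=\mathrm{diag}(a_1,a_2,a_3)$. No $a_i$ is zero, because $b_1(Y)=0$. The frame has constant structure functions, $[e_1,e_2]=-a_3e_3$ and cyclically. It identifies $Y$ with $\Gamma\backslash G$ for a simply connected Lie group $G$, on which it is left-invariant. By \cite{Mil76}, $G$ is $\mathrm{SU}(2)$ if the $a_i$ all have the same sign, and $\widetilde{\mathrm{SL}}_2(\mathbb{R})$ otherwise. In the first case $Y$ would be a spherical space form, and so an $L$-space.
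\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that equality holds in one of the two inequalities (\ref{top}), and take the corresponding $f$ from (\ref{first}) or (\ref{second}). Then $Q_f\geq0$ on coexact forms, so Theorem \ref{sharp} provides a frame with $\curl e_i=a_ie_i$ and $Q_f(e_i)=0$. Each $e_i$ must give equality in (\ref{gap}), so that $a_i\in\{\mu_+,-\mu_-\}$. Both signs occur, hence $4f$ is $2\mu_+-\mu_-$ or $\mu_+-2\mu_-$. As $\mu_\pm>0$, neither number equals $2(\mu_+-\mu_-)$ or $\frac32(\mu_+-\mu_-)$.
\end{proof}

Although (\ref{Qineq}) is sharp, we have not determined the best constants in its corollaries. In the first inequality of (\ref{top}) the best constant lies in $[\frac{21}{43},\frac12]$. The least $c$ for which $\lambda_1^*\leq-c\inf\tilde s$ holds for all metrics on all rational homology spheres other than $L$-spaces lies in $[\frac13,\frac12]$, the lower bound coming from the metric $g_1$ of Proposition \ref{example}. Finally, the number $\varepsilon$ in Theorem \ref{hyp} comes from a compactness argument, and we have no explicit value for it.

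\vspace{0.3cm}
\end{document}
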